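\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\PSD}{\mathbb{S}_+}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\STAB}{STAB}
\newcommand{\xs}{xc_{SDP}}
\newcommand{\rk}{rk_{PSD}}

\begin{document}
\title{The Treewidth Bound on Extension Complexity\\ Is Tight up to Polynomial Factors}
\author{Claude}
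\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of binary vectors in dimension $n$ whose constraints have treewidth $\omega$ has a linear extended formulation of size $O(n2^\omega)$. Faenza, Mu\~noz and Pokutta showed that some such sets need semidefinite formulations of size about $n2^{\omega/4}$. We close this gap when $\omega$ is small compared with $n$. First, once $n$ exceeds a fixed polynomial in $\omega$, we give explicit graphs of treewidth at most $\omega$ whose stable set polytopes have semidefinite extension complexity at least $n2^\omega/\mathrm{poly}(\omega)$. Second, we prove the lower bound $n2^{(1-o(1))\omega}$ whenever $\omega\to\infty$ and $\omega=o(n)$. Some restriction on $\omega$ is unavoidable: every 0/1 polytope in dimension $n$ has a semidefinite formulation of size $O(2^{n/2})$ and a linear one of size $2^{n-\Omega(\sqrt n)}$.
\end{abstract}

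\section{Introduction}

Many hard optimization problems become easy when the interactions among their variables can be arranged along a tree. Treewidth \cite{RS} measures how nearly this is possible. We use it in the following form.

\begin{Def}
A \emph{tree decomposition} of a graph $G$ assigns a set of vertices, called a \emph{bag}, to each node of a tree. Each edge of $G$ must lie in a bag, and the bags containing any given vertex must form a nonempty subtree. The \emph{treewidth} $tw(G)$ is the least $\omega$ for which there is such a decomposition with bags of size at most $\omega+1$.
\end{Def}

The notion passes from graphs to feasible sets through their constraints.

\begin{Def}
The \emph{intersection graph} of a system of Boolean constraints joins two variables when some constraint involves both. For $S\subseteq\{0,1\}^n$, we write $tw(S)$ for the least treewidth of the intersection graph of a system whose solution set is $S$.
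\end{Def}

For example, the set $\STAB(G)$ of incidence vectors of stable sets of $G$ satisfies $tw(\STAB(G))\le tw(G)$.

Dynamic programming over a tree decomposition keeps one entry for each assignment to a bag. Written as a linear program, it gives an extended formulation of size $O(n2^\omega)$ for every set of treewidth $\omega$ \cite{BM,KK}. For stable set algorithms the base $2$ is optimal under the Strong Exponential Time Hypothesis \cite{LMS}. For extended formulations one can hope for an unconditional statement. Faenza, Mu\~noz and Pokutta \cite{FMP} obtained one with base $2^{1/4}$, valid also for semidefinite programs. Their bound leaves open whether semidefinite programs can always replace $2^\omega$ by its fourth root.

\subsection*{Contribution}

We address two questions raised by the extension complexity theorem of \cite{FMP}. The algorithmic hardness theorem of that paper is not considered here.

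\begin{enumerate}
\item The upper bound enumerates all assignments to every bag.
\begin{center}
\emph{Can a linear or semidefinite formulation do substantially better?}
\end{center}
In general it cannot. If $n$ is at least a fixed polynomial in $\omega$, there are explicit stable set polytopes for which no semidefinite formulation saves more than a factor polynomial in $\omega$ (Main Theorem~\ref{thm:A}). The construction also gives a polytope with $N$ vertices, dimension $\mathrm{polylog}\,N$ and semidefinite extension complexity at least $N/\mathrm{polylog}\,N$. This strengthens a theorem of Kwan, Sauermann and Zhao \cite{KSZ}.

\item The theorem of \cite{FMP} allows any $\omega<n$.
\begin{center}
\emph{For which $\omega$ is the base $2$ optimal?}
\end{center}
We prove that it is optimal whenever $\omega\to\infty$ and $\omega=o(n)$ (Main Theorem~\ref{thm:B}). For semidefinite programs it is not optimal when $\omega\ge(\frac12+\epsilon)n$. For linear programs, tightness up to polynomial factors fails when $n-\omega=o(\sqrt n)$ (Proposition~\ref{prop:upper}). We do not determine the exponent when $\omega=\Theta(n)$.
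\end{enumerate}

\subsection*{Outline}

Section~\ref{sec:notation} fixes notation. Sections~\ref{sec:A} and~\ref{sec:B} each state one main theorem, compare it with earlier work, collect the tools and give the proof. Section~\ref{sec:related} contains the result on polytopes of low dimension, the upper bounds and the remaining gaps.

\section{Notation}\label{sec:notation}

We write $[n]=\{1,\dots,n\}$, and $\sd$ denotes symmetric difference. Logarithms are binary. Expectations over finite sets are uniform unless stated otherwise. The cone of $r\times r$ positive semidefinite matrices is $\PSD^r$, and $\preceq$ is the associated order. For matrices, $\langle A,B\rangle=\tr(A^TB)$, the norm $\|A\|$ is the Frobenius norm, and $\|A\|_{op}$ is the operator norm. For symmetric $A$ we put $|A|=(A^2)^{1/2}$.

For a finite set $U$ and $\alpha\subseteq U$, let $\chi_\alpha(g)=\prod_{e\in\alpha}g_e$. Every real-valued or matrix-valued function on $\{\pm1\}^U$ has a Fourier expansion $f=\sum_\alpha\hat f(\alpha)\chi_\alpha$, and $\E\|f\|^2=\sum_\alpha\|\hat f(\alpha)\|^2$. Its \emph{spectrum} is $\{\alpha:\hat f(\alpha)\ne0\}$. Its \emph{degree} is the largest size of a set in its spectrum.

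A \emph{formula} is a rooted binary tree with variables at the leaves and arbitrary two-input Boolean gates at the inner nodes. Its \emph{size} is its number of leaves.

\section{Tightness up to Polynomial Factors}\label{sec:A}

\subsection{Background and statement}

\begin{Def}
For a finite set $S\subseteq\R^n$, the \emph{linear extension complexity} $xc(S)$ is the least $r$ such that $\conv(S)$ is an affine image of an affine section of $\R^r_+$. The \emph{semidefinite extension complexity} $\xs(S)$ is defined in the same way with $\PSD^r$ in place of $\R_+^r$.
\end{Def}

\begin{Def}
The \emph{semidefinite rank} $\rk(M)$ of a nonnegative matrix $M$ is the least $r$ such that $M(g,x)=\langle F(g),X(x)\rangle$ for some $F(g),X(x)\in\PSD^r$. Requiring these matrices to be diagonal gives the \emph{nonnegative rank}.
\end{Def}

\begin{theorem}[\cite{Yan,GPT,FMPTW}]\label{thm:fact}
Let $|S|\ge2$. Let $M$ have one column for each point of $S$, and let its rows be the values of finitely many affine functions that are nonnegative on $S$. Then $xc(S)$ is at least the nonnegative rank of $M$, and $\xs(S)\ge\rk(M)$. Both are equalities if the rows include the slacks of all facets of $\conv(S)$.
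\end{theorem}

We also use that the semidefinite rank of a block-diagonal matrix is the sum of the semidefinite ranks of its blocks \cite[Theorem 2.10]{FGPRT}. The known bounds in terms of treewidth are as follows.

\begin{theorem}[\cite{BM,KK}]\label{thm:known-upper}
If $S\subseteq\{0,1\}^n$ and $tw(S)\le\omega$, then $\xs(S)\le xc(S)=O(n2^\omega)$.
\end{theorem}

\begin{theorem}[\cite{FMP}]\label{thm:FMP}
For every sequence $\omega=\omega_n\le n-1$ there are 0/1 sets $S_n$ with at most $n$ variables such that $tw(S_n)\le\omega+1$ and
\[\xs(S_n)=\Omega\Big(\frac{n}{\omega+1}\,2^{(1-o(1))\omega/4}\Big).\]
\end{theorem}

Our first result matches Theorem~\ref{thm:known-upper} up to a polynomial in $\omega$. We have not tried to optimize its degree.

\begin{maintheorem}\label{thm:A}
For every sufficiently large $\omega$ and every $n\ge\omega^{38}$, there is an explicit graph $G$ on $n$ vertices with $tw(G)\le\omega$ and
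\[xc(\STAB(G))\ \ge\ \xs(\STAB(G))\ \ge\ \frac{n\,2^{\omega}}{\omega^{75}}.\]
\end{maintheorem}

\begin{remark}
This relates to earlier work as follows.
\begin{enumerate}
\item Theorem~\ref{thm:FMP} takes products of pyramids over the polytopes that Bri\"et, Dadush and Pokutta \cite{BDP} obtain by counting. With the polytopes of Rothvo{\ss} \cite{Rot}, the same composition gives exponent $\omega/2$ for linear programs. We keep the composition and replace the polytopes. For stable set polytopes, the exponents in \cite{FMP} are $\Omega(\omega^{1/13})$ for semidefinite programs and $\Omega(\omega/\log\omega)$ for linear programs.

\item The closest result we know is in \cite{KSZ}. It gives a matrix with columns $x\in\{0,1\}^h$ and nonnegative rank $2^{h-O(\sqrt h\log h)}$, whose rows are polynomials of degree $O(\sqrt h)$ in $x$. Composition turns this into the bound $n2^{\omega-O(\sqrt\omega\log\omega)}$, for linear programs only, when $n\ge2^{C\sqrt\omega\log\omega}$.

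\item Aboulker et al.\ \cite{AFHMS} prove the linear bound $2^{c(\omega+\log n)}$, with $c\le1/2$, for the correlation polytope of every graph in a proper minor-closed class. We choose our graphs, so neither result implies the other.

\item The proof follows the method of Lee, Raghavendra and Steurer \cite{LRS}. From them we take the knapsack function, the test against a signed density, and the passage to a polynomial in the test matrix. Two changes remove the loss in the exponent. The columns come from a Nisan--Wigderson design \cite{NW}, so a monomial of low degree has large overlap with very few columns. The density is also made strictly positive on low-degree squares, which avoids the square root lost in the Cauchy--Schwarz inequality.
\end{enumerate}
\end{remark}

\subsection{Tools}

The three lemmas of this subsection are used for both main theorems.

\begin{lemma}\label{lem:normal}
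Let $M\neq0$ and $r=\rk(M)$. There is a factorization $M(g,x)=\langle F(g),X(x)\rangle$ of size $r$ with $\E_xX(x)=I$. It satisfies $\tr F(g)=\E_xM(g,x)$, and $\tr X(x)\le2r$ for more than half of the columns $x$.
\end{lemma}

\begin{proof}
Take any factorization of size $r$ and put $T=\E_xX(x)$. The range of $T$ contains the range of each $X(x)$, so $T$ is invertible by minimality of $r$. Replace $X$ by $T^{-1/2}XT^{-1/2}$ and $F$ by $T^{1/2}FT^{1/2}$. The last claim is Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:absorb}
Let $D$ be a real function on a finite set with $|D|\le B$, and let $0<\eta\le B$. Let $A=A'+A''$ be matrix-valued functions with $\E[D\|A'\|^2]\ge\eta\,\E\|A'\|^2$. Then
\[\E[D\|A\|^2]\ \ge\ -\frac{2B^2}{\eta}\,\E\|A''\|^2.\]
\end{lemma}

\begin{proof}
Put $a=(\E\|A'\|^2)^{1/2}$ and $b=(\E\|A''\|^2)^{1/2}$. The left side is at least $\eta a^2-2Bab-Bb^2\ge-(B^2/\eta+B)b^2$.
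\end{proof}

The next lemma turns a matrix into a graph. Its last step is the composition of \cite{FMP}.

\begin{lemma}\label{lem:graph}
Let $M$ be a nonnegative matrix with columns indexed by $\{0,1\}^h$. Suppose that there are formulas of total size $s$ such that every row of $M$ is a real linear combination of $1$ and the functions they compute. Put $n_0=h+8s+1$. For every $n\ge n_0$ there is a graph $G$ on $n$ vertices with $tw(G)\le h+10$ and
\[\xs(\STAB(G))\ \ge\ \frac{n}{2n_0}\,\rk(M).\]
\end{lemma}

\begin{proof}
We first build a graph $H$ with some marked cliques. Start with $h$ core vertices $1,\dots,h$.
\begin{enumerate}[(i)]
\item For each node $\nu$ of each formula, add a marked edge $\{\nu^0,\nu^1\}$ on two new vertices.
\item If $\nu$ is a leaf labelled $x_i$, add the marked edge $\{\nu^0,i\}$.
\item If $\nu$ has gate $\gamma$ and children $\nu_1,\nu_2$, add a marked clique on four new vertices $(\nu,a,b)$, where $a,b\in\{0,1\}$. Join $(\nu,a,b)$ to $\nu_1^{1-a}$, $\nu_2^{1-b}$ and $\nu^{1-\gamma(a,b)}$.
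\end{enumerate}
The graph $H$ has at most $h+8s$ vertices. By induction from the leaves, for each $x\in\{0,1\}^h$ exactly one stable set has core part $x$ and meets every marked clique. It contains $\nu^1$ precisely when the subformula at $\nu$ has value $1$ on $x$. Let $z(x)$ be its incidence vector.

Each row $g$ therefore has an affine function $\ell_g$ with $\ell_g(z(x))=M(g,x)$. The function $\sum_{Q\text{ marked}}(1-\sum_{v\in Q}z_v)$ vanishes at every $z(x)$ and is at least $1$ on the other stable sets. After adding a large multiple of it, we may assume that $\ell_g\ge0$ on $\STAB(H)$.

Give each node $\nu$ the bag consisting of the core, its own pair, the pairs of its children and its four-clique. Attach the roots to a bag equal to the core. This is a tree decomposition with bags of size at most $h+10$. Adding a vertex $o$ adjacent to all of $H$ gives a graph $H^+$ with $tw(H^+)\le h+10$. The function $\ell_g-\ell_g(0)z_o$ is nonnegative on $\STAB(H^+)$, agrees with $\ell_g$ at each $z(x)$, and vanishes at the stable set $\{o\}$.

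Let $G$ consist of $\lfloor n/n_0\rfloor\ge n/(2n_0)$ disjoint copies of $H^+$, padded with isolated vertices. Take as rows the functions above in each copy. Take as columns the stable sets that equal some $z(x)$ in one copy and $\{o\}$ in all other copies. The resulting matrix is block diagonal with every block equal to $M$. Theorem~\ref{thm:fact} completes the proof.
\end{proof}

\subsection{Proof of Main Theorem \ref{thm:A}}

We construct a matrix with $2^h$ columns whose rows are spanned by polynomially many small formulas. We show that its semidefinite rank is at least $2^h/\mathrm{poly}(h)$ and then apply Lemma~\ref{lem:graph}.

\subsubsection{A signed density}

Let $t\ge3$ be odd. For $f:\{\pm1\}^t\to\R$, let $Q_f$ be the univariate polynomial of degree at most $t$ whose value at $w\in\{0,\dots,t\}$ is the average of $f$ over the points with exactly $w$ negative coordinates.

\begin{theorem}[Grigoriev \cite{Gri1}; Laurent \cite{Lau}]\label{thm:knapsack}
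If $f$ has degree less than $t/2$, then $Q_{f^2}(t/2)\ge0$.
\end{theorem}

Put $\varphi(y)=(y_1+\dots+y_t)^2-1$. Since $t$ is odd, $0\le\varphi\le t^2$. Also $\E\varphi=t-1$.

\begin{lemma}\label{lem:density}
There is a symmetric function $D$ on $\{\pm1\}^t$ with $|D|\le2\sqrt t$ and $\E[D\varphi]\le-\frac12$, such that $\E[Df^2]\ge\frac1{2t}\E f^2$ for every $f$ of degree less than $t/2$.
\end{lemma}

\begin{proof}
Lagrange interpolation gives $Q_f(t/2)=\E[D_0f]$ for all $f$, where at a point with $w$ negative coordinates
\[D_0=2^t\binom tw^{-1}\prod_{0\le i\le t,\ i\ne w}\frac{t/2-i}{w-i}.\]
Since $\prod_{i=0}^t|t/2-i|=(t!!)^2/2^{t+1}$, we have
\[|D_0|=\frac{(t!!)^2}{t!\,|t-2w|}\le\frac{t!!}{(t-1)!!}\le\sqrt t.\]
The last step uses $(\frac{i}{i-1})^2\le\frac i{i-2}$ for $i=3,5,\dots,t$. Next, $Q_\varphi(w)=(t-2w)^2-1$, so $\E[D_0\varphi]=-1$. By Theorem~\ref{thm:knapsack}, the function $D=D_0+\frac1{2t}$ has the required properties.
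\end{proof}

\subsubsection{A matrix of almost full semidefinite rank}\label{sec:matrix}

Let $h$ be large and put
\[N=2^h,\qquad b=\lceil9\log h\rceil,\qquad q=2^b,\qquad t=q-1.\]
Fix a basis of $\mathbb F_q$ over $\mathbb F_2$. After padding with zeros, read $x\in\{0,1\}^h$ as the coefficient vector of a polynomial $p_x\in\mathbb F_q[u]$ of degree less than $\lceil h/b\rceil$. Define
\[U=(\mathbb F_q\setminus\{0\})\times\mathbb F_q,\qquad\Sigma_x=\{(u,p_x(u)):u\ne0\}\subseteq U.\]
Each $\Sigma_x$ has $t$ elements, and $|\Sigma_x\cap\Sigma_{x'}|\le h$ for $x\ne x'$. For $g\in\{\pm1\}^U$, let $g_x$ be the restriction of $g$ to $\Sigma_x$ and set
\begin{equation}\label{eq:M}
M(g,x)=\varphi(g_x)=t-1+\sum_{e\ne e'}g_eg_{e'}\,\mathbf 1[e,e'\in\Sigma_x],
\end{equation}
where the sum is over ordered pairs of elements of $U$.

\begin{prop}\label{prop:A}
For all sufficiently large $h$, we have $\rk(M)\ge N/(2^{10}t^4)$.
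\end{prop}

\begin{proof}
Let $r=\rk(M)$, so $r\le N$. Take $F$ and $X$ from Lemma~\ref{lem:normal}. Then $\tr F(g)\le t^2$ and $\E_g\tr F(g)=t-1$. Let $\mathcal X$ be the set of columns with $\tr X(x)\le2r$. With $D$ from Lemma~\ref{lem:density}, put
\[B=2\sqrt t,\qquad\theta=\frac1{8t},\qquad P(g)=\E_x\big[\mathbf 1_{\mathcal X}(x)\,D(g_x)\,X(x)\big].\]
The symmetric matrix $P(g)$ has degree at most $t$ in $g$. Its eigenvalues lie in $[-B,B]$, because $\E_xX(x)=I$.

\emph{Step 1: $P$ often has a negative eigenvalue.} We have
\[\E_g\langle F(g),P(g)\rangle=\Pr[x\in\mathcal X]\cdot\E[D\varphi]\le-\tfrac14.\]
Let $\mu$ be the probability that $P(g)$ has an eigenvalue at most $-\theta$. The left side is at least $-\theta(t-1)-\mu Bt^2$. Hence $\mu\ge1/(8Bt^2)$.

\emph{Step 2: a polynomial of low degree detects this.} Let $j=\lceil4t^{3/4}h\rceil$, let $T_j$ be the Chebyshev polynomial of degree $j$, and put
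\[\psi(s)=T_j\Big(1-\frac{2s+\theta}{2B}\Big).\]
Then $|\psi|\le1$ on $[-\theta/2,B]$. For $\gamma\ge0$ we have $T_j(1+\gamma)\ge\frac12(1+\sqrt{2\gamma})^j$. Since $\sqrt{\theta/B}=t^{-3/4}/4$ and $1+a\ge2^a$ on $[0,1]$, it follows that $\psi(s)\ge N/2$ for $s\le-\theta$.

Put $A(g)=\psi(P(g))$ and $Z=\E\|A\|^2$. Then $A$ has degree at most $jt$, and $Z\ge\mu N^2/4\ge N^2/(32Bt^2)$. For large $h$ we have $N\ge2^{13}t^4$, which gives $\theta Z\ge8BN\ge8Br$. The inequality $(s+\theta/2)\psi(s)^2\le2B$ holds on $[-B,B]$. Summing it over the eigenvalues of $P(g)$ and averaging yields
\begin{equation}\label{eq:neg}
\E\tr(PA^2)\ \le\ -\frac\theta2Z+2Br\ \le\ -\frac\theta4Z\ =\ -\frac{Z}{32t}.
\end{equation}

\emph{Step 3: a monomial of low degree has large overlap with few columns.} Call $\alpha\subseteq U$ \emph{heavy} for $x$ if $|\alpha\cap\Sigma_x|>t/2$. Since $t\ge h^9-1$, we have $8jh\le40t^{3/4}h^2\le t$ for large $h$. If $\alpha$ is heavy for $4j$ different columns, then inclusion--exclusion gives
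\[|\alpha|\ >\ 4j\cdot\frac t2-8j^2h\ \ge\ jt.\]
So each $\alpha$ in the spectrum of $A$ is heavy for fewer than $4j\le t$ columns.

\emph{Step 4: comparison.} Fix $x\in\mathcal X$ and write $X(x)^{1/2}A=A'+A''$, where $A''$ collects the Fourier terms that are heavy for $x$. Once the coordinates outside $\Sigma_x$ are fixed, every entry of $A'$ has degree less than $t/2$. Lemma~\ref{lem:density} therefore gives $\E_g[D(g_x)\|A'\|^2]\ge\frac1{2t}\E\|A'\|^2$. By Lemma~\ref{lem:absorb} and $\|X(x)\|_{op}\le2r$,
\[\E_g\big[D(g_x)\tr(X(x)A^2)\big]\ \ge\ -16t^2\,\E\|A''\|^2\ \ge\ -32t^2r\sum_{\alpha\text{ heavy for }x}\|\hat A(\alpha)\|^2.\]
Sum over $x\in\mathcal X$, divide by $N$ and use Step 3. This gives
\[\E\tr(PA^2)\ \ge\ -\frac{32t^3r}{N}\,Z.\]
Since $Z>0$, comparison with \eqref{eq:neg} proves the claim.
\end{proof}

\subsubsection{Assembling the proof}

\begin{proof}[Proof of Main Theorem \ref{thm:A}]
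Take $h=\omega-10$. The map $x\mapsto p_x(u)$ is linear over $\mathbb F_2$. Each indicator in \eqref{eq:M} is thus a conjunction of $2b$ affine equations over $\mathbb F_2$, and has a formula of size $O(bh)$. There are at most $q^4\le16h^{36}$ indicators. So Lemma~\ref{lem:graph} applies with $n_0=O(h^{37}\log h)\le\omega^{38}$. Together with Proposition~\ref{prop:A}, it gives a graph of treewidth at most $\omega$ with
\[\xs(\STAB(G))\ \ge\ \frac{n}{2\omega^{38}}\cdot\frac{2^{\omega-10}}{2^{14}\omega^{36}}\ \ge\ \frac{n\,2^\omega}{\omega^{75}}.\qedhere\]
\end{proof}

\section{The Exponent for Sublinear Treewidth}\label{sec:B}

The preceding construction spends $\mathrm{poly}(\omega)$ vertices on each hard block. We now reduce this to $O(\omega)$, at the price of an arbitrarily small loss in the exponent.

\begin{maintheorem}\label{thm:B}
For every $\epsilon>0$ there is a constant $C$ with the following property. For all $\omega\ge C$ and $n\ge C\omega$, there is a graph $G$ on $n$ vertices with $tw(G)\le\omega$ and
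\[\xs(\STAB(G))\ \ge\ n\,2^{(1-\epsilon)\omega}.\]
\end{maintheorem}

Combined with Theorem~\ref{thm:known-upper}, this determines the exponent.

\begin{cor}
Let $\omega=\omega_n\to\infty$ with $\omega=o(n)$. Over all $S\subseteq\{0,1\}^n$ with $tw(S)\le\omega$, the maxima of $xc(S)$ and of $\xs(S)$ are both $n2^{(1+o(1))\omega}$.
\end{cor}

\subsection{Related exponential lower bounds}

Kothari and Lin \cite{KL} recently proved lower bounds of $\exp(\Omega(n/\log^2n))$ for semidefinite relaxations of constraint satisfaction problems. A preprint of OpenAI \cite{OAI} gives $2^{\Omega(n)}$ for the perfect matching polytope. Neither statement identifies the constant in the exponent, which is our concern here.

The main step in \cite{KL} factors a smoothed matrix-valued function so that the factor has small high-degree Fourier coefficients. Proposition~\ref{prop:lift} below is a step of the same kind. We prove it by a martingale argument, related to the subadditivity of matrix entropies \cite{CT}, which retains almost the full rate of decay. We have seen only the abstract of \cite{OAI} and make no claim that this step differs from the tools used there.

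We also need a function whose sum-of-squares certificates must involve almost all of its blocks of variables. This is analogous to the resolution width bounds of Beck and Impagliazzo \cite{BI}. Our construction uses the distance amplification of Alon et al.\ \cite{ABNNR}.

\subsection{Tools}

\begin{theorem}[Grigoriev \cite{Gri2}; Schoenebeck \cite{Sch}]\label{thm:xor}
There are constants $\delta\in(0,1)$ and $\kappa$ such that the following objects exist for every sufficiently large $m$.
\begin{enumerate}[(a)]
\item A function $\Theta\le\frac14$ on $\{\pm1\}^m$ that is an average of at most $\kappa m$ functions $\pm\chi_S$ with $|S|=3$.
\item A linear functional $\pE$ on the functions of degree at most $\delta m$, with $\pE[1]=\pE[\Theta]=1$ and $\pE[f^2]\ge0$ whenever $f$ has degree at most $\delta m/2$.
\end{enumerate}
\end{theorem}

This is the standard lower bound for random 3-XOR instances. Applying (b) to $\chi_S\pm\chi_{S'}$ shows that $|\pE[\chi_{S\sd S'}]|\le1$ whenever $|S|,|S'|\le\delta m/2$.

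\begin{theorem}[Ando \cite{And}]\label{thm:ando}
For $A,B\succeq0$, $0<a\le1$ and $s\ge1$, we have $\tr|A^a-B^a|^s\le\tr|A-B|^{as}$.
\end{theorem}

We use the following consequence, and the standard fact that $X\mapsto\tr X^p$ is convex and monotone on positive semidefinite matrices for $p\ge1$.

\begin{lemma}\label{lem:bregman}
For $X,W\succeq0$ and $1<p\le2$,
\[(p-1)\tr|X^{1/2}-W^{1/2}|^{2p}\ \le\ \tr X^p-\tr W^p-p\,\langle W^{p-1},X-W\rangle.\]
\end{lemma}

\begin{proof}
For reals $a,b\ge0$, the weighted AM--GM inequality gives
\[(2-p)a^p+2(p-1)(ab)^{p/2}\ge p\,ab^{p-1}.\]
This rearranges to
\[(p-1)(a^{p/2}-b^{p/2})^2\le a^p-b^p-pb^{p-1}(a-b).\]
Let $X$ and $W$ have orthonormal eigenvectors $u_i$ and $v_j$, with eigenvalues $a_i$ and $b_j$. Apply the last inequality to $(a_i,b_j)$, multiply by $(u_i^Tv_j)^2$ and sum. It follows that the right side of the lemma is at least $(p-1)\tr|X^{p/2}-W^{p/2}|^2$. Now apply Theorem~\ref{thm:ando} to $X^{p/2}$ and $W^{p/2}$ with exponents $1/p$ and $2p$.
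\end{proof}

\subsection{Proof of Main Theorem \ref{thm:B}}

Let $Y=\{\pm1\}^k$. We view $Y^m$ as the cube with coordinates $[m]\times[k]$, and call $\{i\}\times[k]$ its $i$-th \emph{block}. For $\alpha\subseteq[m]\times[k]$, let $\wt(\alpha)$ be the number of blocks that $\alpha$ meets. Given $\varphi:Y^m\to\R_+$ and a positive integer $K$, define
\[M_\varphi(g,x)=\varphi\big(g_1(x_1),\dots,g_m(x_m)\big),\qquad g_i\in Y^{[K]},\quad x\in[K]^m.\]
We first show that a small factorization of $M_\varphi$ writes $\varphi$ as a sum of squares concentrated on sets of low weight. We then construct a function $\varphi$ for which this is impossible.

\subsubsection{From factorizations to sums of squares}

Fix $1<p\le2$, and put $\lambda=K^{1/(2p)}$ and $C_p=4/(p-1)$. For $y\in Y$, let $v(y)$ be the column vector indexed by the sets $\beta\subseteq[k]$, with $v(y)_\emptyset=1$ and $v(y)_\beta=\chi_\beta(y)/\lambda$ for $\beta\ne\emptyset$.

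\begin{lemma}\label{lem:block}
For every function $G:Y^{[K]}\to\PSD^s$ there are matrices $G_1,\dots,G_K\in\PSD^{2^ks}$ such that, for all $c\in[K]$ and $y\in Y$,
\[(v(y)\otimes I)^TG_c\,(v(y)\otimes I)=\E[G(g)\mid g(c)=y],\]
and moreover $\E_c\tr G_c^p\le C_p\,\E_g\tr G(g)^p$.
\end{lemma}

\begin{proof}
Consider the martingale $\Phi_c=\E[G\mid g(1),\dots,g(c)]$ for $0\le c\le K$, and put $\Delta_c=\Phi_c^{1/2}-\Phi_{c-1}^{1/2}$. Apply Lemma~\ref{lem:bregman} to $\Phi_c$ and $\Phi_{c-1}$. The linear term has mean zero and the other terms telescope, so
\begin{equation}\label{eq:tele}
\sum_{c=1}^K\E\tr|\Delta_c|^{2p}\ \le\ \frac1{p-1}\,\E\tr G^p.
\end{equation}

Fix $c$ and the values $g(1),\dots,g(c-1)$. Regard $R(y)=\Phi_c^{1/2}$ as a function of $y=g(c)$. Let $W$ be the block row with blocks $\hat R(\emptyset)$ and $\lambda\hat R(\beta)$ for $\beta\ne\emptyset$. Then $W(v(y)\otimes I)=R(y)$. Define $G_c$ as the average of $W^TW$ over $g(1),\dots,g(c-1)$. The required identity follows from $R(y)^2=\Phi_c$.

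The matrices $\hat R(\beta)$ are symmetric, and orthogonality of the characters gives $\sum_\beta\hat R(\beta)^2=\E_yR(y)^2=\Phi_{c-1}$. The same identity for $R-\Phi_{c-1}^{1/2}$ gives $\sum_{\beta\ne\emptyset}\hat R(\beta)^2\preceq\E_y\Delta_c^2$. Therefore
\[WW^T\preceq\Phi_{c-1}+\lambda^2\,\E_y\Delta_c^2.\]
The matrices $W^TW$ and $WW^T$ have the same nonzero eigenvalues, and $\lambda^{2p}=K$. By monotonicity and convexity,
\[\tr G_c^p\ \le\ \E\tr(WW^T)^p\ \le\ 2\big(\E\tr\Phi_{c-1}^p+K\,\E\tr|\Delta_c|^{2p}\big).\]
Jensen's inequality gives $\E\tr\Phi_{c-1}^p\le\E\tr G^p$. Averaging over $c$ and using \eqref{eq:tele}, we obtain the constant $2p/(p-1)\le C_p$.
\end{proof}

\begin{prop}\label{prop:lift}
Let $\varphi\ne0$ and $r=\rk(M_\varphi)$. There is a matrix-valued function $A$ on $Y^m$ with $\|A(y)\|^2=\varphi(y)$ for all $y$, and
\[\|\hat A(\alpha)\|^2\ \le\ 4r\,(\max\varphi)\,C_p^m\,K^{-\wt(\alpha)/p}\qquad\text{for all }\alpha.\]
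\end{prop}

\begin{proof}
Take $F$ and $X$ from Lemma~\ref{lem:normal}, so that $\tr F(g)\le\max\varphi$. We apply Lemma~\ref{lem:block} $m$ times, starting from $F$. Before step $i$ we have a positive semidefinite matrix depending on $x_1,\dots,x_{i-1}$ and $g_i,\dots,g_m$. For each value of the other arguments, the lemma replaces the dependence on $g_i$ by a dependence on $x_i\in[K]$.

Put $V(y)=v(y_m)\otimes\dots\otimes v(y_1)\otimes I_r$. After $m$ steps we have matrices $G_x\succeq0$, for $x\in[K]^m$, such that
\[V(y)^TG_xV(y)=\E\big[F(g)\mid g_i(x_i)=y_i\text{ for all }i\big]\]
and $\E_x\tr G_x^p\le C_p^m(\max\varphi)^p$. By Markov's inequality, more than half of the columns satisfy $\|G_x\|_{op}\le2C_p^m\max\varphi$. Choose one that also has $\tr X(x)\le2r$, and set
\[A(y)=G_x^{1/2}\,V(y)\,X(x)^{1/2}.\]
Then $\|A(y)\|^2=\langle V(y)^TG_xV(y),X(x)\rangle=\varphi(y)$. Finally, $\hat V(\alpha)=\lambda^{-\wt(\alpha)}e_\alpha\otimes I_r$ for a unit vector $e_\alpha$. Hence $\|\hat A(\alpha)\|^2\le\lambda^{-2\wt(\alpha)}\|G_x\|_{op}\tr X(x)$.
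\end{proof}

\subsubsection{A function that needs almost all blocks}

\begin{prop}\label{prop:hard}
For every $\epsilon\in(0,1)$ there is an integer $k$ such that, for all sufficiently large $m$, there are functions $\varphi,D:Y^m\to\R$ with the following properties.
\begin{enumerate}[(a)]
\item $0\le\varphi\le\frac54$, and $\varphi$ is a constant plus a sum of at most $\kappa m$ functions, each depending on at most $3k$ blocks.
\item $|D|\le2^{m+1}$ and $\E[D\varphi]=-\frac38$.
\item $\E[Df^2]\ge\frac14\E f^2$ whenever every $\alpha$ in the spectrum of $f$ has $\wt(\alpha)\le(1-\epsilon)m$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\delta$, $\Theta$ and $\pE$ from Theorem~\ref{thm:xor}, and put
\[L=\lceil2/\epsilon\rceil\le3/\epsilon,\qquad\sigma=(\delta\epsilon/400)^2,\qquad\tau=\frac{\delta m}{4L},\qquad\rho=(3/4)^{1/3}.\]
Then $L(\tau+2\sigma m)\le\delta m/2$. We measure the distance between subsets of $[m]$ by $|S\sd S'|$. On $\{\pm1\}^m$ define
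\[D_0=\sum_{|S|\le\tau}\rho^{|S|}\,\pE[\chi_S]\,\chi_S.\]
We have $|D_0|\le2^m$ and $\E D_0=1$. For large $m$, also $\E[D_0\Theta]=\rho^3=\frac34$.

\emph{Step 1: if the spectrum $\Lambda$ of $f:\{\pm1\}^m\to\R$ is covered by at most $L$ balls of radius $\sigma m$, then $\E[D_0f^2]\ge-\frac14\E f^2$.}

First let $f_0$ be any function of degree at most $\delta m/2$. Let $\xi\in\{\pm1\}^m$ have independent coordinates of mean $\rho$, and let $\xi z$ denote the coordinatewise product. With $\pE$ acting on the variable $z$,
\[\sum_{S,S'}\hat f_0(S)\hat f_0(S')\,\rho^{|S\sd S'|}\,\pE[\chi_{S\sd S'}]\ =\ \E_\xi\,\pE\big[f_0(\xi z)^2\big]\ \ge\ 0.\]
The quantity $\E[D_0f_0^2]$ is this sum without the terms with $|S\sd S'|>\tau$. Therefore
\begin{equation}\label{eq:trunc}
\E[D_0f_0^2]\ \ge\ -\rho^\tau\Big(\sum_S|\hat f_0(S)|\Big)^2.
\end{equation}

Now assign each element of $\Lambda$ to one ball containing it. Link two centers if their distance is at most $\tau+2\sigma m$. The connected components split $f$ as $\sum_if_i$, where the spectra of different $f_i$ are at distance more than $\tau$. Thus $\E[D_0f^2]=\sum_i\E[D_0f_i^2]$.

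If $S_i$ is a center in component $i$, then $\chi_{S_i}f_i$ has degree at most $L(\tau+2\sigma m)\le\delta m/2$, and its square is $f_i^2$. By \eqref{eq:trunc} and Cauchy--Schwarz,
\[\E[D_0f^2]\ge-\rho^\tau|\Lambda|\,\E f^2.\]
The binary entropy of $\sigma$ is at most $2\sqrt\sigma$, so $|\Lambda|\le L2^{\delta\epsilon m/200}$. Also $\rho^\tau\le2^{-\tau/8}\le2^{-\delta\epsilon m/96}$. Hence $\rho^\tau|\Lambda|\le\frac14$ for large $m$.

\emph{Step 2: spreading each variable over many blocks.} Let $k=\lceil2/\sigma^2\rceil$. There are permutations $\pi_1,\dots,\pi_k$ of $[m]$ such that, for all $J,J'\subseteq[m]$ of size at least $\sigma m$, some $\pi_l(J)$ meets $J'$. Indeed, independent random permutations fail with probability at most $4^me^{-k\sigma^2m}<1$.

For $S\subseteq[m]$ put $Q(S)=\{(\pi_l(j),l):j\in S,\ l\in[k]\}$. The sets $Q(\{j\})$ partition $[m]\times[k]$. Define $z:Y^m\to\{\pm1\}^m$ by $z_j(y)=\chi_{Q(\{j\})}(y)$. Then $z(y)$ is uniform when $y$ is, and $\chi_S(z(y))=\chi_{Q(S)}(y)$. Set
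\[\varphi(y)=\tfrac14-\Theta(z(y)),\qquad D(y)=D_0(z(y))+\tfrac12.\]
Property (a) is immediate. Since $\E\Theta=0$, we have $\E[D\varphi]=(\frac14-\frac34)+\frac18=-\frac38$, which gives (b).

\emph{Step 3: proof of (c).} The sets $Q(S)$ form a subgroup under $\sd$. Letting $\gamma$ range over representatives of its cosets, write
\[f(y)=\sum_\gamma\chi_\gamma(y)f_\gamma(z(y)),\qquad\hat f_\gamma(S)=\hat f(\gamma\sd Q(S)).\]
The spectrum of $D$ lies in the subgroup, so the cross terms vanish:
\[\E[Df^2]=\sum_\gamma\E[(D_0+\tfrac12)f_\gamma^2],\qquad\E f^2=\sum_\gamma\E f_\gamma^2.\]
By Step 1, it suffices to cover the spectrum $\Lambda$ of each $f_\gamma$ by $L$ balls of radius $\sigma m$.

For $S\in\Lambda$, let $Z_S\subseteq[m]$ index the blocks that $\gamma\sd Q(S)$ misses. By hypothesis $|Z_S|\ge\epsilon m$. The set $Q(S\sd S')$ misses every block indexed by $Z_S\cap Z_{S'}$. So if $|S\sd S'|\ge\sigma m$, the choice of the permutations forces $|Z_S\cap Z_{S'}|<\sigma m$. If $\Lambda$ contained $L$ elements at pairwise distance at least $\sigma m$, inclusion--exclusion would give
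\[m\ \ge\ L\epsilon m-\tfrac12L^2\sigma m\ >\ m.\]
A maximal subset of $\Lambda$ with this separation therefore has fewer than $L$ elements. The balls of radius $\sigma m$ around them cover $\Lambda$.
\end{proof}

\subsubsection{Assembling the proof}

\begin{proof}[Proof of Main Theorem \ref{thm:B}]
It suffices to prove the bound $n2^{(1-4\epsilon)\omega}$ for $0<\epsilon<1/4$. Take $k$ from Proposition~\ref{prop:hard}. Put $p=1+\epsilon$, and choose $K=2^b$ with $K^\epsilon\ge2^{k+14}/\epsilon$. These parameters depend only on $\epsilon$. For large $\omega$, let $m=\lfloor(\omega-10)/b\rfloor$ and take $\varphi,D$ from Proposition~\ref{prop:hard}.

Let $r=\rk(M_\varphi)$ and take $A$ from Proposition~\ref{prop:lift}. Write $A=A'+A''$, where $A''$ collects the terms with $\wt(\alpha)>(1-\epsilon)m$. Property (c) applies to every entry of $A'$. Lemma~\ref{lem:absorb}, with $B=2^{m+1}$ and $\eta=\frac14$, gives
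\[-\tfrac38=\E[D\|A\|^2]\ \ge\ -32\cdot4^m\,\E\|A''\|^2.\]
There are $2^{km}$ Fourier coefficients, and $(1-\epsilon)/p\ge1-2\epsilon$. Proposition~\ref{prop:lift} now yields
\[2^{-7}4^{-m}\ \le\ \E\|A''\|^2\ \le\ 2^{km}\cdot5r\,(4/\epsilon)^m\,K^{-(1-2\epsilon)m}.\]
By the choice of $K$, this implies $r\ge K^{(1-3\epsilon)m}$.

Identify $[K]^m$ with $\{0,1\}^h$, where $h=bm$ lies between $\omega-10-b$ and $\omega-10$. By property (a), the rows of $M_\varphi$ are spanned by $1$ and at most $\kappa mK^{3k}$ conjunctions, each of at most $3kb$ literals. Lemma~\ref{lem:graph} therefore applies with $n_0\le C'\omega$, where $C'$ depends only on $\epsilon$. For $n\ge C'\omega$ it gives a graph of treewidth at most $\omega$ with
\[\xs(\STAB(G))\ \ge\ \frac{n}{2C'\omega}\,2^{(1-3\epsilon)(\omega-10-b)}.\]
This is at least $n2^{(1-4\epsilon)\omega}$ when $\omega$ is large.
\end{proof}

\section{Related Results}\label{sec:related}

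\subsection{Polytopes of low dimension}

The extension complexity of a polytope never exceeds its number of vertices. Kwan, Sauermann and Zhao \cite{KSZ} found polytopes with at most $N$ vertices, dimension $N^{o(1)}$ and linear extension complexity $N^{1-o(1)}$. Proposition~\ref{prop:A} improves both estimates and extends them to semidefinite programs.

\begin{cor}
For every sufficiently large power of two $N$, there is an explicit 0/1 polytope with $N$ vertices, dimension $O(\log^{36}N)$ and semidefinite extension complexity $\Omega(N/\log^{36}N)$.
\end{cor}

\begin{proof}
Take the $N$ distinct points $(\mathbf 1[e,e'\in\Sigma_x])_{e\ne e'}$ from Section~\ref{sec:matrix}. By \eqref{eq:M}, each row of $M$ is a nonnegative affine function on them. Apply Theorem~\ref{thm:fact} and Proposition~\ref{prop:A}.
\end{proof}

\subsection{Upper bounds when the treewidth is close to $n$}

Neither main theorem extends to all $\omega<n$. The best general upper bound we know in the literature is $xc(S)=O(2^n/n)$ \cite{AKW,HT}. Part (a) below combines the splitting of coordinates in \cite{HT} with the familiar observation that a 0/1-valued slack equals its own square.

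\begin{prop}\label{prop:upper}
Every $S\subseteq\{0,1\}^n$ satisfies
\begin{enumerate}[(a)]
\item $\xs(S)\le3\cdot2^{n/2}$,
\item $xc(S)=O\big(2^{\,n-\sqrt{n/2}}\big)$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $n\ge2$ and $|S|\ge2$. By Theorem~\ref{thm:fact}, it suffices to factor the matrix of facet slacks.

(a) Split $x=(u,v)$ into parts of lengths $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$. A slack has the form $\ell_1(u)-\ell_2(v)$ and is nonnegative on $S$. For real $s$, let $f_s$ be the vector with entries $\mathbf 1[\ell_1(u')>s]$ for all $u'$, followed by $-\mathbf 1[\ell_2(v')>s]$ for all $v'$. Let $z=(e_u,e_v)$ be the corresponding pair of unit vectors. For $(u,v)\in S$ we have $f_s^Tz\in\{0,1\}$. If $J$ is a bounded interval containing all values of $\ell_1$ and $\ell_2$ on binary vectors, then
\[\ell_1(u)-\ell_2(v)=\int_Jf_s^Tz\,ds=\int_J(f_s^Tz)^2\,ds=\Big\langle\int_Jf_sf_s^T\,ds,\ zz^T\Big\rangle.\]
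This factorization has size $2^{\lceil n/2\rceil}+2^{\lfloor n/2\rfloor}\le3\cdot2^{n/2}$.

(b) Split $x=(u,v)$ with $v\in\{0,1\}^t$, where $t=\lfloor\sqrt{n/2}\rfloor$. For each $u$ occurring in $S$, put $h_u(a)=\max\{a^Tv:(u,v)\in S\}$. The slack of a valid inequality $c^Tu+a^Tv\le d$ is the sum of two nonnegative terms,
\[\big(d-c^Tu-h_u(a)\big)+\big(h_u(a)-a^Tv\big).\]
The first term depends on the column only through $u$, so it has nonnegative rank at most $2^{n-t}$.

For the second term, consider the hyperplanes of $\R^t$ orthogonal to the nonzero vectors of $\{-1,0,1\}^t$. They divide $\R^t$ into pointed cones, and every $h_u$ is linear on each cone. Together these cones have at most $2\cdot3^{t(t-1)}\le3^{t^2}$ extreme rays. Fix a generator $a_i$ for each ray, and write $a=\sum_i\mu_ia_i$ with $\mu_i\ge0$, using only the rays of one cone containing $a$. Then
\[h_u(a)-a^Tv=\sum_i\mu_i\big(h_u(a_i)-a_i^Tv\big)\]
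is a nonnegative factorization of size at most $3^{t^2}$. Hence $xc(S)\le2^{n-t}+3^{n/2}$.
\end{proof}

\subsection{Remaining gaps}

Two questions are not settled here. First, we do not know whether the polynomial loss in Main Theorem~\ref{thm:A} can be reduced to a constant when $n$ is large in terms of $\omega$. Second, the exact exponent for $\omega=\Theta(n)$ remains unknown, and near $\omega=n$ we do not improve the counting lower bounds. At $\omega=n-1$, the optimal coefficient of $\omega$ in the exponent lies between $1/4$ and $1/2$ for semidefinite programs, and between $1/2$ and $1$ for linear programs. Whether the latter is below $1$ is a problem posed by Hrube\v s and Talebanfard \cite{HT}.

\end{document}
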